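\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\te}{\widetilde e}
\newcommand{\tN}{\widetilde N}
\newcommand{\td}{\widetilde d}
\DeclareMathOperator{\HH}{h}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Simple modules for the Hecke algebras of type $G(r,p,n)$]
{A short count of the simple modules for the Hecke algebras of type $G(r,p,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hu's parameterization and enumeration of the simple
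modules for the cyclotomic Hecke algebras of type $G(r,p,n)$, in any
characteristic coprime to $p$. The proof starts from the modular branching rule
for Ariki--Koike algebras, is otherwise elementary, and yields one formula for
all parameters.
\end{abstract}

\maketitle

\section{Introduction}

Fix positive integers $p,d,n$ and put $r=pd$. Fix a field $K$ with a primitive
$p$-th root of unity $\eps$, and elements $q,x_1,\dots,x_d\in K^\times$ with
$q\neq1$. For a tuple $Q=(Q_c)$ of elements of $K^\times$, the Ariki--Koike
algebra $\cH_n(q,Q)$ is generated by $T_0,\dots,T_{n-1}$ subject to the braid
relations of type $B_n$, among them $T_0T_1T_0T_1=T_1T_0T_1T_0$, and to
\[
\prod_c(T_0-Q_c)=0,\qquad (T_i+1)(T_i-q)=0\quad(1\le i<n).
\]
We write $\cH(r,n)$ for this algebra when $Q$ lists, in any order, the $r$
elements $x_i\eps^j$ with $1\le i\le d$ and $0\le j<p$. The elements $T_0^p$,
$T_0^{-1}T_1T_0$ and $T_1,\dots,T_{n-1}$ then generate the Hecke algebra
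$\cH(r,p,n)$ of type $G(r,p,n)$.

The simple $\cH(r,n)$-modules are labelled by Kleshchev multipartitions
\cite{A1,DJM,DM}. The automorphism $T_0\mapsto\eps T_0$ induces a permutation
$\HH$ of the labels, and by Clifford theory $\HH$ governs the simple
$\cH(r,p,n)$-modules. Hu \cite{Hu} described $\HH$, showed that it is
independent of $K$, and counted the fixed points of its powers. These are the
four main theorems of that paper (Theorems 4.1, 4.2, 5.2 and 5.3).

Hu's proof divides into cases according to the orbits of the parameters. Besides
Ariki's branching rule \cite{A2}, it uses Jacon's canonical basic sets
\cite{J1}, the classification over $\mathbb C$ by Genet and Jacon \cite{GJ}, a
separate argument for changing the field, and the work of Naito and Sagaki
\cite{NS} on Lakshmibai--Seshadri paths and orbit Lie algebras. Jacon \cite{J2}
later treated the combinatorial part in an elementary way when $r=p$ and $p$
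divides the order of $q$. He starts from the crystal isomorphisms of \cite{JL1}
and passes to modules over $\mathbb C$ through basic sets and \cite{GJ}. Another
classification, by way of quiver Hecke algebras and skew cellular bases, is due
to Hu, Mathas and Rostam \cite{HMR}.

We deduce all four of Hu's theorems from the classification and the branching
rule for Ariki--Koike algebras (Theorem \ref{input}), without the other results
just listed. The main point is that raising residues to the $t$-th power
identifies the fixed points of $\HH^{p/t}$ with Kleshchev multipartitions for
the parameter $q^t$. This does not depend on how the parameters fall into
orbits. When $\cH(r,p,n)$ is split it gives
\[
\#\Irr\cH(r,p,n)=\frac1p\sum_{\substack{t\mid\gcd(p,n)\\ q^t\neq1}}
J_2(t)\,\#\Irr\cH_{n/t}\bigl(q^t,Q^{(t)}\bigr).
\]
Here $Q^{(t)}$ lists the $r/t$ elements $(x_i\eps^j)^t$ with $1\le i\le d$ and
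$0\le j<p/t$, and $J_2$ is Jordan's totient, defined by
$\sum_{t\mid s}J_2(t)=s^2$.

Several ideas are borrowed. The closest work is \cite[\S3]{J2}, where
components are rotated and repeated as in our Section 4, in the special case
mentioned above. The rotation already occurs in \cite{GJ,Hu}. Our proof of
Theorem \ref{paths} is the argument by which Kleshchev \cite{K} obtained the
Mullineux map from a branching rule. Lemma \ref{order} is known, and the
bijections in its proof are those of Jacon and Lecouvey \cite{JL1,JL2}. We check
them directly, using the bracket involution of Lascoux and Sch\"utzenberger, in
the spirit of the commuting crystal operators on binary matrices \cite{vL}.
Lemma \ref{clifford} is standard Clifford theory. What we add is the uniform
argument with $t$-th powers and the formula that it gives.

All modules are finite dimensional. If $\alpha$ is an algebra automorphism,
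$M^\alpha$ denotes $M$ with $g$ acting as $\alpha(g)$. We set $\cH_0(q,Q)=K$.

\section{Kleshchev multipartitions and Clifford theory}

Let $Q$ be arbitrary for now. A \emph{multipartition} $\lam=(\lam^{(c)})$ has
one partition for each entry of $Q$. We identify it with the set of
\emph{nodes} $(a,b,c)$ such that $1\le b\le\lam^{(c)}_a$. The \emph{residue} of
a node $(a,b,c)$ is $Q_cq^{b-a}$, and an $x$-node is a node of residue $x$.

\begin{dfn}\label{good}
For $x\in K^\times$, list the addable and removable $x$-nodes of $\lam$ by
increasing $c$ and then by increasing $a$. Writing $A$ for addable and $R$ for
removable gives a word $w_x(\lam)$. Cancel factors $RA$ until a word
$A\cdots AR\cdots R$ remains. The first surviving $R$ is the \emph{good}
$x$-node, and $\te_x\lam$ is obtained by removing it. If no $R$ survives, then
$\te_x\lam=0$.

Draw an arrow $\mu\overset{x}{\twoheadrightarrow}\lam$ when $\mu=\te_x\lam$.
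The \emph{good lattice} $\cK=\cK(q,Q)$ is the resulting labelled graph on the
multipartitions that can be reached by a directed path from $\emptyset$. Its
vertices are the \emph{Kleshchev multipartitions}, and $\cK_n$ is the set of
those of size $n$.
\end{dfn}

Removing an $x$-node makes that node addable, and otherwise affects only addable
and removable nodes of residues $q^{\pm1}x$. In particular, since $q\ne1$, the
good $x$-node of $\lam$ becomes the last surviving $A$ of $w_x(\te_x\lam)$. So a
path from $\emptyset$ is determined by its labels.

Put $L_1=T_0$ and $L_{i+1}=q^{-1}T_iL_iT_i$. For an $\cH_n(q,Q)$-module $M$, let
$e_xM$ be the generalized $x$-eigenspace of $L_n$. It is an
$\cH_{n-1}(q,Q)$-module. Let $D^\lam$ be the quotient of the Specht module
$S^\lam$ of \cite{DJM} by the radical of its bilinear form. The following
theorem is our only input.

\begin{thm}[\cite{A1,A2,DJM,DM}]\label{input}
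Let $q\neq1$ and let $Q$ be arbitrary.
\begin{enumerate}
\item The modules $D^\lam$ with $\lam\in\cK_n$ are absolutely simple, and every
simple $\cH_n(q,Q)$-module is isomorphic to exactly one of them.
\item Let $\lam\in\cK_n$. If $\te_x\lam=0$, then $e_xD^\lam=0$. Otherwise
$\te_x\lam\in\cK_{n-1}$ and $\soc(e_xD^\lam)\cong D^{\te_x\lam}$.
\end{enumerate}
\end{thm}

\begin{rem}
Part (2) is \cite[Theorem 6.1]{A2}; for $q$ not a root of unity see \cite{V} or
\cite{BK}. It is usually stated after the standard reduction to
$Q_c\in q^{\Z}$ (see \cite[\S2]{A2}), which we recall for convenience. By (1) we
may extend $K$, and rescaling $T_0$ deals with a single $q$-orbit. In general,
split $\lam\in\cK_n$ into subtuples $\lam^{[i]}$ according to the $q$-orbits,
and induce $\bigotimes_iD^{\lam^{[i]}}$ to the affine Hecke algebra. The
resulting modules $M^\lam$ are simple, pairwise non-isomorphic and independent
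of the order of the factors (see \cite{HZ}). The module induced from
$\bigotimes_iS^{\lam^{[i]}}$ has the same formal character as $S^\lam$, so
$M^\lam$ is a composition factor of $S^\lam$. Thus $M^\lam\cong D^\mu$ with
$\mu\trianglelefteq\lam$, and $\mu=\lam$ by induction on dominance. If the orbit
of $x$ is placed last, Mackey's formula shows that $e_x$ acts on the last factor
alone. Since $\soc(e_xD^\lam)$ is simple or zero \cite{GV}, (2) follows.
\end{rem}

Now consider $\cH(r,n)$. Let $\sigma$ be the automorphism that multiplies $T_0$
by $\eps$ and fixes the other $T_i$, and let $\tau(g)=T_0^{-1}gT_0$. Then
$\sigma$ is the identity on $\cH(r,p,n)$. Also $\tau$ preserves $\cH(r,p,n)$:
if $U=\tau(T_1)$, then $T_0$ commutes with $UT_1$ by the braid relation, so
$\tau(U)=UT_1U^{-1}$.

\begin{dfn}
The permutation $\HH$ of $\cK$ is given by
$D^{\HH(\lam)}\cong(D^\lam)^\sigma$. It defines an action of $\Z/p\Z$, and
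$s_\lam$ denotes the order of the stabilizer of $\lam$.
\end{dfn}

\begin{lem}\label{clifford}
Assume that $\cH(r,p,n)$ is split over $K$. The restriction of $D^\lam$ to
$\cH(r,p,n)$ is a direct sum of $s_\lam$ non-isomorphic simple modules, which
$\tau$ permutes cyclically. As $\lam$ runs over representatives of the
$\HH$-orbits in $\cK_n$, each simple $\cH(r,p,n)$-module occurs exactly once.
\end{lem}

\begin{proof}
Write $B=\cH(r,p,n)$. If $S$ is a simple $B$-submodule of $D^\lam$, then
$D^\lam=\sum_jT_0^jS$. So $D^\lam$ is semisimple over $B$, and its constituents
form one $\tau$-orbit. Every simple $B$-module is a composition factor of
$\cH(r,n)$, and so occurs in some $D^\lam$.

As $T_0^p\in B$, the operator $f\mapsto T_0^{-1}fT_0$ on
$\Hom_B(D^\lam,D^\mu)$ has order dividing $p$. Its eigenspace decomposition is
\[
\Hom_B(D^\lam,D^\mu)=\bigoplus_{j=0}^{p-1}
\Hom_{\cH(r,n)}\bigl(D^\lam,(D^\mu)^{\sigma^j}\bigr).
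\]
Hence labels in different orbits give no common constituent, while labels in the
same orbit clearly give the same restriction. Moreover $\End_B(D^\lam)$ has
dimension $s_\lam$. It is commutative, being spanned by the powers of one
isomorphism $D^\lam\to(D^\lam)^{\sigma^{p/s_\lam}}$. Since $B$ is split, it is
also a product of matrix algebras over $K$. So it is $K^{s_\lam}$.
\end{proof}

\section{Heights and their good lattices}

The order in Definition \ref{good} singles out a first component, which hides
the symmetry we need. In this section $Q$ is arbitrary, and we show that the
order may be changed.

\begin{dfn}
Let $\theta=(\theta_c)$ be a real vector with one entry for each entry of $Q$.
The \emph{height} of the node $(a,b,c)$ is $\theta_c+b-a$. A \emph{wall} is a
hyperplane $\theta_c-\theta_{c'}=N$, where $c\neq c'$, $N\in\Z$ and
$Q_c=q^NQ_{c'}$. We call $\theta$ \emph{generic} if it lies on no wall.
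\end{dfn}

A partition has at most one addable or removable node on each diagonal. So for
generic $\theta$ the addable and removable $x$-nodes of $\lam$ have distinct
heights. Listing them by decreasing height in Definition \ref{good}, we obtain
words $w^\theta_x(\lam)$, operators $\te^{\,\theta}_x$ and a good lattice
$\cK^\theta$. These definitions do not use the order of the entries of $Q$, and
they make sense even for $q=1$.

\begin{lem}\label{order}
Let $q\ne1$ and let $\theta$ be generic. There is a size-preserving isomorphism
of labelled graphs $\cK\cong\cK^\theta$. If $\lam\in\cK^\theta$ and
$\te^{\,\theta}_x\lam\neq0$, then $\te^{\,\theta}_x\lam\in\cK^\theta$.
\end{lem}

\begin{proof}
We claim that for any generic $\theta,\theta'$ there is a permutation $\Phi$ of
the set of all multipartitions such that $\Phi(\emptyset)=\emptyset$ and
$\Phi\,\te^{\,\theta}_x=\te^{\,\theta'}_x\Phi$ for all $x$, where $\Phi(0)=0$.
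This suffices. Indeed, if $\theta'_c-\theta'_{c+1}>2n$ for all $c$, then
$\te^{\,\theta'}_x=\te_x$ in sizes at most $n$. So in these sizes the lemma
follows from the claim and Theorem \ref{input}(2). The isomorphisms for
different $n$ agree, because paths are determined by their labels.

The walls are locally finite, and the words do not change unless a wall is
crossed. So we may assume that $\theta$ and $\theta'$ are close to a point lying
on exactly one wall, with
$\theta_c-\theta_{c'}>N>\theta'_c-\theta'_{c'}$. Give the node $(a,b,c)$ the
\emph{level} $b-a+N$, and the node $(a,b,c')$ the level $b-a$. The addable and
removable nodes of level $k$ form a factor, of length at most two, of the word
of residue $Q_{c'}q^k$. Within these factors $c$ is read first for $\theta$, and
$c'$ is read first for $\theta'$. The two orders are otherwise the same.

The $\beta$-set of charge $s$ of a partition $\nu$ is
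$\{\nu_a-a+1+s\mid a\ge1\}$. Let $X$ and $Y$ be the $\beta$-sets of
$\lam^{(c)}$ and $\lam^{(c')}$, of charges $N$ and $0$. In either set, an
addable node of level $k$ means that $k$ is present and $k+1$ is absent. A
removable node means the reverse, and removing it replaces $k+1$ by $k$. Encode
$(X,Y)$ by the sequence $(u_k)_{k\in\Z}$, where $u_k$ is $\bullet$, $\langle$,
$\rangle$ or $\circ$ according as $k$ lies in both sets, in $X$ only, in $Y$
only, or in neither. With $*$ standing for a bracket, the factor of level $k$
and the effect of removing its first $R$ are as follows.
\[
\begin{array}{c|c|c|c|c|c|c|c}
u_ku_{k+1}&{\circ}\,{\bullet}&\langle\;\rangle&{\circ}\,{*}&{*}\,{\bullet}
&{\bullet}\,{\circ}&{\bullet}\,{*}\ \text{ or }\ {*}\,{\circ}&\text{all others}\\
\hline
\text{factor}&RR&AR&R&R&AA&A&\text{empty or }RA\\
\hline
\text{result}&\langle\;\rangle&{\bullet}\,{\circ}&{*}\,{\circ}&{\bullet}\,{*}&&&
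\end{array}
\]
A factor $RA$ cancels, and the second letter of a factor $RR$ is never good. So
the table shows every way of removing a good node of level $k$.

Match the finitely many brackets in the usual way. The unmatched ones read
${\rangle}^{i}\,{\langle}^{j}$, where
$j-i=|X\setminus Y|-|Y\setminus X|=N$. Replace them, in the same positions, by
${\rangle}^{j}\,{\langle}^{i}$. This keeps the matched pairs, so it is an
involution on sequences. It produces $\beta$-sets $X'$ and $Y'$ of charges $0$
and $N$. Let $\Phi(\lam)$ have component $c'$ given by $X'$, component $c$ given
by $Y'$, and its other components as in $\lam$. Then $\Phi$ is a bijection, and
it fixes $\emptyset$, whose sequence has $|N|$ equal brackets between the
symbols $\bullet$ and the symbols $\circ$.

Since $\theta'$ reads $c'$ first, the same table applies to $(X',Y')$ and
$\theta'$. The replacement leaves each pair $u_ku_{k+1}$ in its column of the
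table. So $w^\theta_x(\lam)$ and $w^{\theta'}_x(\Phi\lam)$ agree factor by
factor, apart from factors $RA$, and their good nodes occupy the same place.
Removing a node from a third component clearly commutes with $\Phi$. Each move
in the table creates or deletes an adjacent matched pair, or slides a bracket
past $\circ$ or $\bullet$. It leaves the word of unmatched brackets unchanged,
so it too commutes with the replacement. This proves the claim.
\end{proof}

\section{The permutation $\HH$ and its fixed points}

From now on $Q$ lists the elements $x_i\eps^j$. The first theorem is
\cite[Theorems 4.1 and 4.2]{Hu}. Together with Lemma \ref{clifford}, it
parameterizes the simple $\cH(r,p,n)$-modules. The second theorem extends
\cite[Corollary 5.4]{Hu} to all parameters. Neither requires $\cH(r,p,n)$ to be
split.

\begin{thm}\label{paths}
If $\cK$ has a path from $\emptyset$ to $\lam$ with labels $z_1,\dots,z_n$, then
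it has a path from $\emptyset$ to $\HH(\lam)$ with labels
$\eps z_1,\dots,\eps z_n$. Consequently $\HH$ depends only on which relations
$Q_c=\eps^jq^NQ_{c'}$ hold, and not otherwise on the field $K$.
\end{thm}

\begin{proof}
Since $\sigma(L_n)=\eps L_n$, we have $e_{\eps x}(M^\sigma)=(e_xM)^\sigma$ for
every module $M$. Take $M=D^\lam$ and pass to socles. By Theorem \ref{input}, an
arrow $\mu\overset{x}{\twoheadrightarrow}\lam$ gives an arrow
$\HH(\mu)\overset{\eps x}{\twoheadrightarrow}\HH(\lam)$. As
$\HH(\emptyset)=\emptyset$, the first assertion follows. The stated relations
decide whether the residues of two nodes are equal, and whether their ratio is
$\eps$. So they determine $\cK_n$ and $\HH$.
\end{proof}

\begin{thm}\label{fixed}
Let $p=mt$ and $n\geq1$. If $t\nmid n$ or $q^t=1$, then $\HH^m$ has no fixed
point in $\cK_n$. Otherwise there is a bijection
\[
\cK_{n/t}\bigl(q^t,Q^{(t)}\bigr)\longrightarrow
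\{\lam\in\cK_n\mid\HH^m(\lam)=\lam\},
\]
given by replacing each label of a path from $\emptyset$ by the list of all its
$t$-th roots.
\end{thm}

\begin{proof}
Put $\zeta=\eps^m$, a primitive $t$-th root of unity. Let $y_1,\dots,y_{dm}$ be
the elements $x_i\eps^j$ with $0\le j<m$. We can index the two lists of
parameters so that
\[
Q_{(c,u)}=\zeta^uy_c,\qquad Q^{(t)}_c=y_c^t\qquad(1\le c\le dm,\ u\in\Z/t\Z).
\]
Choose real numbers $\eta_c$ that are distinct modulo $\Z$, and put
$\theta_{(c,u)}=\eta_c$. Then $\eta$ is generic for $(q^t,Q^{(t)})$. Also
$\theta$ is generic for $(q,Q)$, because $Q_{(c,u)}\ne Q_{(c,u')}$ when
$u\ne u'$. We identify $\cK$ with $\cK^\theta$ by Lemma \ref{order}.

Moving each component $(c,u)$ to position $(c,u+1)$ preserves heights and
multiplies residues by $\zeta$. So it multiplies the labels of every path by
$\zeta$, and by Theorem \ref{paths} it acts on $\cK^\theta$ as $\HH^m$. The
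multipartitions that it fixes are those of the form $\mu^\sharp$, where $\mu$ is
a $dm$-multipartition and
\[
(\mu^\sharp)^{(c,u)}=\mu^{(c)}\quad\text{for all }u.
\]
We have $|\mu^\sharp|=t|\mu|$, and it remains to decide when
$\mu^\sharp\in\cK^\theta$.

Now $(y_cq^{b-a})^t=x^t$ if and only if $\zeta^uy_cq^{b-a}=x$ for some $u$, and
this $u$ is unique. So forgetting $u$ is a height-preserving bijection from the
$x$-nodes for $(q,Q)$ to the $x^t$-nodes for $(q^t,Q^{(t)})$. Therefore
\begin{equation}\label{words}
w^\theta_x(\mu^\sharp)=w^\eta_{x^t}(\mu)\qquad\text{for all }x\in K^\times.
\end{equation}

Suppose that $q^t=1$. Then the residue is constant on each component of $\mu$. A
removable node in row $a$ is followed, later in the same word, by the addable
node in row $a+1$ of its component. So every final segment of every word of
$\mu$ has at least as many letters $A$ as letters $R$, and no $R$ survives. By
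\eqref{words}, $\mu^\sharp$ has no good node. Hence it is not in $\cK^\theta_n$.

Suppose that $q^t\neq1$. If $\mu$ has a good $x^t$-node, then by \eqref{words}
its $t$ copies are the good nodes of $\mu^\sharp$ of residues
$x,\zeta x,\dots,\zeta^{t-1}x$. No two of these residues have ratio $q$, so
removing one copy does not affect the words that contain the others. Hence
\begin{equation}\label{fold}
\te^{\,\theta}_x\,\te^{\,\theta}_{\zeta x}\cdots
\te^{\,\theta}_{\zeta^{t-1}x}\,\mu^\sharp
=\bigl(\te^{\,\eta}_{x^t}\mu\bigr)^\sharp,
\end{equation}
with the operators in any order. Every residue for $(q^t,Q^{(t)})$ is a $t$-th
power, so \eqref{fold} turns a path from $\emptyset$ to $\mu$ into a path from
$\emptyset$ to $\mu^\sharp$.

Conversely, let $\emptyset\ne\mu^\sharp\in\cK^\theta$. Then $\mu^\sharp$ has a
good $x$-node for some $x$, so $\nu=\te^{\,\eta}_{x^t}\mu$ is nonzero by
\eqref{words}. By \eqref{fold} and Lemma \ref{order},
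$\nu^\sharp\in\cK^\theta$. By induction on the size, $\nu$ lies in
$\cK^\eta(q^t,Q^{(t)})$, and hence so does $\mu$. Finally, Lemma \ref{order}
identifies $\cK^\eta(q^t,Q^{(t)})$ with $\cK(q^t,Q^{(t)})$.
\end{proof}

\section{Formulas for the number of simple modules}

For $m\mid p$, let $\tN(m)$ be the number of fixed points of $\HH^m$ in $\cK_n$.
We read $\#\Irr\cH_s(q,Q)$ as $0$ when $s$ is not an integer.

\begin{thm}\label{count}
Let $t\mid p$. Then $\tN(p/t)=\#\Irr\cH_{n/t}(q^t,Q^{(t)})$ if $q^t\ne1$, and
$\tN(p/t)=0$ if $q^t=1$. If $\cH(r,p,n)$ is split over $K$, then
\[
\#\Irr\cH(r,p,n)=\frac1p\sum_{t\mid p}J_2(t)\,\tN(p/t).
\]
\end{thm}

\begin{proof}
The first assertion follows from Theorems \ref{fixed} and \ref{input}(1). By
Lemma \ref{clifford}, the orbit of $\lam$, which has $p/s_\lam$ elements,
contributes $s_\lam$ simple modules. The total is therefore
\[
\frac1p\sum_{\lam\in\cK_n}s_\lam^2
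=\frac1p\sum_{\lam\in\cK_n}\sum_{t\mid s_\lam}J_2(t).
\]
For $t\mid p$, we have $t\mid s_\lam$ if and only if $\HH^{p/t}(\lam)=\lam$.
\end{proof}

This proves the formula in the introduction. The two formulas of
\cite[Theorems 5.2 and 5.3]{Hu} are obtained by sorting $Q^{(t)}$ into orbits.
In the sums below the $n_i$ are non-negative integers, and an empty sum is $0$.

\begin{thm}\label{explicit}
Suppose that $x_i=q^{v_i}$ for $1\le i\le d$, and let $m\mid p$.
\begin{enumerate}
\item If $q^\Z\cap\eps^\Z=\{1\}$, then
\[
\tN(m)=\sum_{n_1+\dots+n_m=nm/p}\ \prod_{i=1}^m
\#\Irr\cH_{n_i}\bigl(q,(q^{v_1},\dots,q^{v_d})\bigr).
\]
\item Suppose that $q$ has finite order $d_0\ell$ and that $p=d_0k$, where
$d_0=|q^\Z\cap\eps^\Z|$. Put $a=\gcd(m,k)$ and $\td=\gcd(m/a,d_0)$. Let $q''$ be
a primitive $\td\ell$-th root of unity, and let $Q^\vee$ list the elements
$(q'')^{v_i+j\ell}$ with $1\le i\le d$ and $0\le j<\td$. If $\td\ell=1$, then
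$\tN(m)=0$. Otherwise
\[
\tN(m)=\sum_{n_1+\dots+n_a=na/k}\ \prod_{i=1}^a
\#\Irr\cH_{\td n_i/d_0}(q'',Q^\vee).
\]
\end{enumerate}
\end{thm}

\begin{proof}
Two facts are clear from Definition \ref{good}. A multipartition is Kleshchev if
and only if its subtuple for each $q$-orbit is Kleshchev. For a single orbit
$Q_c=zq^{v_c}$, the set $\cK_n$ depends only on the exponents $v_c$ and the
order of $q$. We apply these facts to $(q^t,Q^{(t)})$, where $t=p/m$. The
entries of $Q^{(t)}$ are the products of the $(q^t)^{v_i}$ with the elements of
the group $\eps^{t\Z}$, which has order $m$.

(1) Here $q^t$ has the same order as $q$, and $Q^{(t)}$ falls into $m$ orbits.
Each is a scalar multiple of $((q^t)^{v_i})_i$. Now use Theorem \ref{count}.

(2) Since $d_0=\gcd(d_0\ell,d_0k)$, the integers $\ell$ and $k$ are coprime. The
integer $m/a$ divides $d_0k/a$ and is coprime to $k/a$, so it divides $d_0$.
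Thus $m=a\td$ and $t=(d_0/\td)(k/a)$, where $k/a$ is coprime to $\td\ell$. It
follows that $q^t$ has order $\td\ell$, which settles the case $\td\ell=1$.

The group $\eps^{t\Z}\cap q^{t\Z}$ has order $\gcd(a\td,\td\ell)=\td$, so it is
generated by $q^{t\ell}$. Hence $Q^{(t)}$ falls into $a$ orbits, each a scalar
multiple of $((q^t)^{v_i+j\ell})_{i,j}$. For $\td\ell>1$, Theorem \ref{count}
gives
\[
\tN(m)=\sum_{m_1+\dots+m_a=n/t}\ \prod_{i=1}^a\#\Irr\cH_{m_i}(q'',Q^\vee).
\]
Substitute $n_i=d_0m_i/\td$.
\end{proof}

\begin{rem}
The case $\td\ell=1$, in which $q''=1$, is not set apart in the statement of
\cite[Theorem 5.3]{Hu}. The formula there has to be read as $0$ in this case.
For example, let $r=p=n=2$, $q=-1$ and $Q=(1,-1)$. Then $\HH$ interchanges the
two Kleshchev bipartitions $((1),(1))$ and $(\emptyset,(1,1))$. So $\tN(1)=0$,
although $\cH_1(1,(1))=K$ has one simple module.
\end{rem}

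\end{document}
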